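\documentclass{elsart}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Pra}{\mathcal{P}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\q}{\mathbf{q}}

\begin{document}
\begin{frontmatter}

\title{Instability of All Steady Periodic Patterns in Long-wave Rotating B\'enard--Marangoni Convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A long-wave equation is obtained for a rotating, nearly insulated layer driven by surface tension and buoyancy, for any Prandtl number and with all coefficients given as quadratures. Near parameter values at which its resonant quadratic coefficient vanishes we prove that the stability balloon of the hexagons closes, with an explicit bound on its height. We then identify a detuned triad instability that also destabilizes squares. Under one inequality on the coefficients, every steady solution on any given lattice is unstable in a range of the control parameter near onset, whatever its amplitude or symmetry. We verify this inequality for buoyancy-dominated layers of large Prandtl number at rotation rates $3\le\Omega\le4$.
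\end{abstract}
\end{frontmatter}

{\it Disordered dynamics are expected in a pattern-forming system when no ordered state is stable. Computations for rotating Marangoni convection have shown that hexagons can be unstable at all wavenumbers some distance above threshold. This leaves open whether squares or more complicated planforms can take their place. We show that the same long-wave description has a regime, reaching down to threshold, in which none of them can. Rotation allows a convection mode to decay into one slightly longer and one slightly shorter wave, a process that is invisible if only modes of equal wavelength are compared.}

\section{Introduction}

In a rotating layer the K\"uppers--Lortz instability destabilizes convection rolls directly at onset \cite{KuLo69,BuHe80}. Hexagons are more robust. In the three-mode amplitude equations rotation turns their instability to rolls into a Hopf bifurcation \cite{Sw84,So85}, and in the Ginzburg--Landau equations it adds new side-band instabilities. Below the Hopf bifurcation, however, no regime was found in these equations in which hexagons are unstable at all wavelengths \cite{EcRi00}. Such a regime was found numerically in a Swift--Hohenberg model \cite{SaRi00}. Chaotic states of oscillating hexagons have since been computed from the Navier--Stokes equations \cite{MaRi06}.

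For poorly conducting boundaries the fluid equations reduce to an isotropic long-wave equation \cite{ChPr80,Si82,Kn90,ShSi91}. Mancho, Riecke and Sain \cite{MRS} derived it for rotating Marangoni convection at infinite Prandtl number without buoyancy, and presented its coefficients as graphs and truncated series. Their Galerkin computations show that the stability balloon of the hexagons closes. At the rotation rate $\Omega=3$ this happens when the reduced control parameter is about $1.5$ times its critical value. They did not determine the stability of other planforms.

The natural competitors are squares. Cox \cite{Co98} derived the nonlocal long-wave equation for rotating buoyancy-driven convection and found that the preference for squares over rolls survives rotation. Without rotation, Skeldon and Silber \cite{SkSi98} found squares to be stable on all square superlattices when the resonant quadratic coefficient, which we call $\delta$, vanishes. For $\delta\ne0$ the symmetric branches on a hexagonal lattice are all unstable as they bifurcate \cite{IhGo84,SkSi98}, but this local result leaves room for stable hexagons of finite amplitude. The known mechanisms that remove stable patterns at onset for stress-free boundaries \cite{CoMa00} and in the Nikolaevskiy equation \cite{TrVe96,KVK26} rely on an undamped large-scale mode. There is no such mode here.

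We extend \cite{MRS} in three ways. First, we derive the long-wave equation for any Prandtl number and any combination of the two driving forces. Second, for small $\delta$ we prove that hexagons are unstable beyond an explicit distance from onset, which is proportional to $\delta^2$. This applies to pure Marangoni convection with Prandtl number near $1/5$. Third, and mainly, we prove that in buoyancy-dominated layers sufficiently fast rotation destabilizes \emph{all} steady periodic solutions, including squares, rhombs, superlattices and mixed modes. The derivation of the long-wave equation is a formal asymptotic expansion, as in \cite{MRS}. The stability results are theorems about that equation and use no numerical computation.

The fluid equations are given in sec.~\ref{sec:problem}, their threshold in sec.~\ref{sec:lin}, and the long-wave equation in sec.~\ref{sec:lw}. In sec.~\ref{sec:stab} we prove the instability results and verify their hypotheses for the fluid layer.

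\section{Formulation of the problem}
\label{sec:problem}

\subsection{Basic equations}

We measure lengths in units of the depth, time in thermal diffusion times, and the rotation rate $\Omega$ in inverse viscous diffusion times. The velocity $\mathbf v=(u,v,w)$ and the deviation $\theta$ from the conductive temperature profile obey the Boussinesq equations
\begin{align}
\Pra^{-1}(\partial_t+\mathbf v\cdot\nabla)\mathbf v+2\Omega\,\mathbf e_z\times\mathbf v&=-\nabla p+\nabla^2\mathbf v+\Ra\,\theta\,\mathbf e_z,\label{e:ns}\\
(\partial_t+\mathbf v\cdot\nabla)\theta&=w+\nabla^2\theta,\qquad \nabla\cdot\mathbf v=0.\label{e:heat}
\end{align}
Here $\Pra$ and $\Ra$ are the Prandtl and Rayleigh numbers. The system of \cite{MRS} is the case $\Pra=\infty$, $\Ra=0$.

\subsection{Boundary conditions}

The bottom is rigid and the free surface is flat. With the Marangoni number $M$ and the Biot numbers $Bi_{1,2}$,
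\begin{align}
\mathbf v=0,\quad \theta_z&=Bi_1\theta &&\text{at } z=0,\\
w=0,\quad (u_z,v_z)=-M(\theta_x,\theta_y),\quad \theta_z&=-Bi_2\theta &&\text{at } z=1.
\end{align}
No mean horizontal pressure gradient is imposed.

\section{Linear stability analysis}
\label{sec:lin}

As in \cite{MRS} we treat the steady long-wave onset. We set
\[
(M,\Ra)=(1+\epsilon^2\mu)(M_c,\Ra_c),\qquad Bi_1+Bi_2=\epsilon^4b,
\]
with $b>0$, and use the slow variables $(X,Y)=\epsilon(x,y)$ and $T=\epsilon^4t$. From now on $\nabla$ and $\Delta$ act on $(X,Y)$, and $J(f,g)=f_Xg_Y-f_Yg_X$. Horizontal vectors are written as complex numbers, so that $\mathbf e_z\times$ is multiplication by $i$. The depth average is $\av{\cdot}$, a prime denotes $\partial_z$, and $\tau=4\Omega^2$. We expand
\[
\theta=F+\epsilon^2\Theta_1+\dots,\qquad u+iv=\epsilon U_0+\epsilon^3U_1+\dots,\qquad w=\epsilon^2W_0+\dots,
\]
where $F(X,Y,T)=\av\theta$.

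At leading order the momentum balance is linear: $U_0''-2i\Omega U_0=\nabla p_0$ with $p_0'=\Ra_cF$. Its solution is
\be
U_0=\phi\,\nabla F,\quad W_0=-h\,\Delta F,\quad \phi=h'+2i\Omega H,\quad H=\int_0^zh\,dz,
\ee
where
\be
h''''+\tau h=\Ra_c,\qquad h(0)=h'(0)=h(1)=0,\qquad h''(1)=-M_c.\label{e:h}
\ee
The depth average of the heat equation gives $(1-\av h)\Delta F=0$ at order $\epsilon^2$. The threshold condition is therefore $\av h=1$.

We also need the two profiles defined by
\be
h_1''''+\tau h_1=1,\qquad h_2''''+\tau h_2=z-1,\label{e:hn}
\ee
with $h_n(0)=h_n'(0)=h_n(1)=h_n''(1)=0$. Like $h$, they are elementary functions. We put $H_n=\int_0^zh_n\,dz$ and
\[
B_n[f]=\Ra_c\av{h_nf}-M_c\,h_n'(1)f(1).
\]
Multiplying (\ref{e:h}) by $h_1$ and integrating by parts gives $\av h=B_1[1]$. Hence the threshold is the line
\be
\Ra_c\av{h_1}-M_c\,h_1'(1)=1 .
\ee
Since $\av{h_1}=\av{h_1''^2}+\tau\av{h_1^2}>0$, we may take $(\Omega,\Pra^{-1},M_c)$ as the independent parameters.

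\section{Derivation of the Long-Wave Equation}
\label{sec:lw}

At order $\epsilon^2$ the heat equation reads $\Theta_1''=(h-1)\Delta F+h'|\nabla F|^2$. Thus
\be
\Theta_1=G\,\Delta F+\tilde H\,|\nabla F|^2,\qquad G'=H-z,\quad \av G=0,\quad \tilde H=H-\av H.
\ee
By continuity the depth-averaged flow is solenoidal, $\av{U_1}=i\nabla\psi$, and the mean of $w$ is the divergence of the mean of $z(u,v)$. The averaged heat equation at order $\epsilon^4$ is then
\be
F_T=-bF+J(F,\psi)-\nabla\cdot\av{U_0\Theta_1}+\nabla\cdot\av{zU_1}.\label{e:avg}
\ee
Only two moments of $U_1$ enter, and they can be found without solving for $U_1$.

Write $U_1=\mu U_0+V$. The first part contributes $-\mu\Delta F$ to (\ref{e:avg}). The second satisfies
\[
V''-2i\Omega V=\nabla\pi+f,\qquad V(0)=0,\qquad V'(1)=-M_c\nabla\Theta_1(1),
\]
where $\pi$ is independent of $z$ and
\begin{align*}
f&=\Ra_c\nabla\!\int_0^z\!\Theta_1\,dz-(h'+\phi)\nabla\Delta F+\frac1\Pra\Big(\frac{|\phi|^2}2\nabla|\nabla F|^2+I\,\Delta F\,\nabla F\Big),\\
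I&=2i\Omega H\phi-h\phi'=-(hh''+\tau H^2)+2i\Omega(h'H-h^2).
\end{align*}
The terms with $\Ra_c$ and $h'$ come from the vertical momentum balance, and the term $-\phi\nabla\Delta F$ from horizontal viscosity. The last bracket is $U_0\cdot\nabla U_0+W_0U_0'$, rewritten with the identity $(i\nabla F)\cdot\nabla\,\nabla F=i(\Delta F\nabla F-\frac12\nabla|\nabla F|^2)$.

We test this equation with
\[
\phi_1=h_1'+2i\Omega H_1,\qquad \phi_2=\tfrac12z^2-z-\tau H_2+2i\Omega h_2' .
\]
Both satisfy $\phi_n(0)=\phi_n'(1)=0$. By (\ref{e:hn}), $\phi_1''-2i\Omega\phi_1$ is $z$ plus a real constant, and $\phi_2''-2i\Omega\phi_2$ is $1$ plus an imaginary constant. These constants drop out below because $\nabla\cdot\av V=0$. The pressure drops out because $\av{\phi_1}$ is imaginary and $\av{\phi_2}$ is real. Two integrations by parts give
\begin{align*}
\nabla\cdot\av{zV}&=\nabla\cdot\big(\av{\phi_1f}+M_c\phi_1(1)\nabla\Theta_1(1)\big),\\
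\mathrm{curl}\av V&=\mathrm{curl}\big(\av{\phi_2f}+M_c\phi_2(1)\nabla\Theta_1(1)\big).
\end{align*}
For a complex constant $Z$ and a real field $S$ one has
\begin{align*}
\nabla\cdot(ZS\nabla F)&=\re Z\;\nabla\cdot(S\nabla F)+\im Z\;J(F,S),\\
\mathrm{curl}(ZS\nabla F)&=\im Z\;\nabla\cdot(S\nabla F)-\re Z\;J(F,S).
\end{align*}
Inserting all this in (\ref{e:avg}) yields
\begin{align}
F_T={}&-bF-\mu\Delta F-\lambda\Delta^2F-c_1\nabla\cdot(|\nabla F|^2\nabla F)-c_2\nabla\cdot(\Delta F\nabla F)\nonumber\\
&-c_3\Delta|\nabla F|^2-c_4J(F,\Delta F)+c_5J(F,|\nabla F|^2)+J(F,\Psi),\label{e:lw}\\
\Delta\Psi={}&c_6J(F,\Delta F)+c_7\nabla\cdot(\Delta F\nabla F),\label{e:psi}
\end{align}
where $\Psi$ is the nonlocal part of $\psi$ and
\be
\begin{aligned}
\lambda&=B_1[G]+2\av{h_1'h'}-\tau\av{H_1H},\qquad c_1=-\av{h^2},\\
c_2&=\av{zh}-\tfrac12-\Pra^{-1}\re\av{\phi_1I},\\
c_3&=B_1[\tilde H]-\tfrac12\Pra^{-1}\av{h_1'|\phi|^2},\\
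c_4&=2\Omega\big(\av{HG}+B_2[G]+2\av{h_2'h'}+\av{H\,\re\phi_2}\big)-\Pra^{-1}\im\av{\phi_1I},\\
c_5&=-2\Omega\big(\av{\tilde H^2}+B_2[\tilde H]\big)+\Omega\Pra^{-1}\av{h_2'|\phi|^2},\\
c_6&=-\Pra^{-1}\re\av{\phi_2I},\qquad c_7=\Pra^{-1}\im\av{\phi_2I}.
\end{aligned}\label{e:coef}
\ee
These coefficients depend smoothly on $(\Omega,\Pra^{-1},M_c)$. We abbreviate
\[
a=-c_1>0,\qquad \delta=c_3-c_2 .
\]
For $\lambda>0$ convection sets in at $\mu_c=2\sqrt{b\lambda}$ with wavenumber $q_c=(b/\lambda)^{1/4}$.

As a check, take $\Ra_c=0$ and $\Omega\to0$. Then $M_c=48$ and
\[
h=12z^2(1-z),\quad h_1=\frac{z^2(1-z)(3-2z)}{48},\quad h_2=\frac{z^2(z-1)(z-2)^2}{120}.
\]
To leading order in $\Omega$ this gives $\lambda=1/15$, $a=48/35$, $c_6=312/(35\Pra)$ and
\be
\begin{aligned}
c_2&=\frac1{10}+\frac1{5\Pra},& c_4&=-\Big(\frac{233}{525}+\frac{117}{700\Pra}\Big)\Omega,\\
c_3&=\frac35+\frac1{10\Pra},& c_5&=\Big(\frac8{35}+\frac2{25\Pra}\Big)\Omega .
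\end{aligned}\label{e:small}
\ee
For $\Pra=\infty$ these are the values of \cite{MRS}. Moreover, $\Ra_c=0$ implies $B_1[\tilde H]=\tilde H(1)=\av{zh}$. The system of \cite{MRS} therefore has $\delta=1/2$ exactly, at every rotation rate.

\section{Stability results}
\label{sec:stab}

We call a steady periodic solution \emph{unstable} if its linearization has an eigenvalue with positive real part for some Floquet vector $\mathbf p$. This is the notion that defines the stability balloon. We call a parameter point $(\Omega,\Pra^{-1},M_c)$ \emph{degenerate} if
\[
\lambda>0,\qquad c_2=c_3=:c\ne0 ,
\]
and we write $\hat\mu=(\mu-\mu_c)/\mu_c$.

\medskip\noindent{\bf Theorem.} {\it Fix a degenerate point, a planar lattice $\Lambda$ and $s_0>0$. Consider the smooth steady solutions of (\ref{e:lw}), (\ref{e:psi}), of any amplitude, that are periodic with respect to $s\Lambda$ for some $0<s\le s_0$.

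(a) Let
\be
K>K_0=\frac{12\,(2a\lambda+3c^2)}{c^4}.\label{e:K0}
\ee
There are $\hat\mu_0>0$ and a neighborhood of the degenerate point in which all such solutions with sixfold rotational symmetry are unstable for
\be
K\delta^2<\hat\mu<\hat\mu_0 .\label{e:window}
\ee

(b) Suppose that at the degenerate point
\be
3c_4^2>48\,a\lambda+65\,c^2 .\label{e:crit}
\ee
Then there are $K$, $\hat\mu_0>0$ and a neighborhood in which all such solutions, with or without symmetry, are unstable in the range (\ref{e:window}).}
\medskip

The scale $s$ plays the role of the wavelength in the stability balloon. The lattice may be hexagonal, square or oblique, and $s_0$ may be arbitrarily large. For $\delta=0$ the range (\ref{e:window}) starts at onset.

\subsection{Reduction to amplitude equations}

Measuring lengths in units of $q_c^{-1}$ and time in units of $q_c^{-4}$ leaves the nonlinear terms $\mathcal N(F)$ unchanged and gives
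\be
F_T=-\lambda(1+\Delta)^2F-\alpha^2\Delta F+\mathcal N(F),\qquad \alpha^2=2\lambda\hat\mu .\label{e:sc}
\ee
Suppose that the theorem fails. Then there is a sequence of steady solutions that are not unstable, along which $\alpha\to0$ and the parameters tend to the degenerate point. We pass to subsequences freely. Thus $\delta/\alpha\to d$, with $d^2\le1/(2\lambda K)$ in case (a) and $d=0$ in case (b). After doubling $s$ as often as necessary, we may also assume that $s$ has a positive limit.

\emph{All steady solutions are small.} Multiply (\ref{e:sc}) by $F$ and take the horizontal average, denoted by an overbar. All Jacobians drop out, leaving
\[
\lambda\,\overline{((1+\Delta)F)^2}+a\,\overline{|\nabla F|^4}=\alpha^2\,\overline{|\nabla F|^2}-\delta\,\overline{\Delta F\,|\nabla F|^2}.
\]
In the root-mean-square norm let $E_1=\|(1+\Delta)F\|$ and $E_2=\|\,|\nabla F|^2\|$. Then $\|\nabla F\|^2\le E_2$ and $\|\Delta F\|^2\le E_1\|\Delta F\|+E_2$, so
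\[
\lambda E_1^2+aE_2^2\le\alpha^2E_2+|\delta|\big(E_1+\sqrt{E_2}\big)E_2 .
\]
Since $\delta=O(\alpha)$, Young's inequality gives $E_1,E_2=O(\alpha^2)$. Hence $F=O(\alpha)$ in the Sobolev space $H^2$. Sobolev embedding then gives $\|\mathcal N(F)\|\le C\|F\|_{H^2}\|F\|_{H^4}$, and (\ref{e:sc}) shows that $F=O(\alpha)$ in $H^4$ as well.

The shape of the lattice is fixed, so the finitely many wavevectors $\pm\q_j$ that approach the unit circle have a common length, $|\q_j|^2=1+\alpha\ell$. All other wavevectors stay away from the circle. Therefore
\[
F=\alpha\sum_j\big(A_je^{i\q_j\cdot\mathbf X}+\text{c.c.}\big)+O(\alpha^2),
\]
and we may assume that the $A_j$ converge. A mode is called \emph{excited} if its limit is nonzero. If any mode is excited, the bound on $E_1$ shows that $\ell$ is bounded, and we may assume that it converges too. We write $\vartheta_j$ for the direction of $\q_j$, $\rho_j=|A_j|^2$ and $N=\sum_j\rho_j$.

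\emph{Coupling coefficients.} Two modes $\q,\q'$ with squared lengths $\kappa_1,\kappa_2$ force the mode $\q+\q'$, of squared length $\kappa$, with the coefficient
\be
\begin{aligned}
Q(\q,\q')={}&-\tfrac12c_2\big[\kappa(\kappa_1+\kappa_2)-(\kappa_1-\kappa_2)^2\big]-c_3\kappa(\kappa-\kappa_1-\kappa_2)\\
&+c_4(\q\times\q')(\kappa_1-\kappa_2).
\end{aligned}\label{e:Q}
\ee
Take unit vectors, with $\q'$ at the angle $\vartheta$ from $\q$, so that $\kappa=2+2\cos\vartheta$. At the degenerate point
\[
Q(\q,\q')=-c\kappa(\kappa-1),\qquad Q(\q+\q',-\q')=(\kappa-1)\big(\tfrac12c\kappa-c_4\sin\vartheta\big).
\]
For $\kappa\ne1$ the sum mode decays at the rate $\lambda(\kappa-1)^2$. Eliminating it damps the mode $\q$, per unit intensity of $\q'$, at the rate
\[
e(\vartheta)=c\kappa\big(\tfrac12c\kappa-c_4\sin\vartheta\big)/\lambda .
\]
The local cubic terms add $2a(1+2\cos^2\vartheta)-2c_5\sin2\vartheta$. The mean flow adds nothing, because $\Delta F=-F$ implies $\Psi=-c_7F^2/2$ and hence $J(F,\Psi)=0$. Including both $e(\vartheta)$ and $e(\vartheta+\pi)$, the cross-coupling coefficient is
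\be
g(\vartheta)=\bar g+2(a+\gamma)\cos2\vartheta-2(c_5+cc_4/\lambda)\sin2\vartheta,\label{e:g}
\ee
where $\gamma=c^2/\lambda$ and $\bar g=4a+6\gamma$. The self-coupling coefficient is $g_0=g(0)/2=3a+4\gamma$. Without rotation these values agree with \cite{SkSi98}.

At $\vartheta=\pm120^\circ$ the sum mode is critical and cannot be eliminated. There one must omit from $g$ the terms
\[
e_\pm=e(\pm120^\circ)=\frac\gamma2\mp\frac{c\chi}\lambda,\qquad \chi=\frac{\sqrt3}2c_4 .
\]
Let $j\pm$ denote the modes rotated from $j$ by $\pm120^\circ$. Together with $j$ they form a \emph{triad}. If their squared lengths are $1+\alpha\ell_j$ and $1+\alpha\ell_{j\pm}$, then (\ref{e:Q}) equals $\alpha d_j+o(\alpha)$ with
\be
d_j=d-c\big[\ell_j-\tfrac12(\ell_{j+}+\ell_{j-})\big]+\chi(\ell_{j+}-\ell_{j-}).\label{e:dj}
\ee
On the time scale $\alpha^{-2}$ we obtain
\be
\begin{aligned}
\dot A_j={}&\big[1-\lambda\ell_j^2-\Gamma(\vartheta_j)+g_0\rho_j+e_+\rho_{j+}+e_-\rho_{j-}\big]A_j+d_jA_{j+}^*A_{j-}^*,\\
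\Gamma(\vartheta)={}&\sum_kg(\vartheta_k-\vartheta)\rho_k .
\end{aligned}\label{e:amp}
\ee
The detuning terms in (\ref{e:dj}) are the Fourier form of the nonlinear gradient terms of \cite{KNP95,EcRi00}. The limits $A_j$ form a steady solution of (\ref{e:amp}) with $\ell_j=\ell$ and $d_j=d$. We put $r=1-\lambda\ell^2$.

Two consequences of (\ref{e:g}) allow us to treat any number of modes:
\begin{align}
\Gamma(\vartheta)+\Gamma(\vartheta+120^\circ)+\Gamma(\vartheta-120^\circ)&=3\bar gN,\label{e:sum}\\
\sum_j\rho_j\Gamma(\vartheta_j)=\bar gN^2+2(a+\gamma)\Big|\sum_j\rho_je^{2i\vartheta_j}\Big|^2&\ge\bar gN^2 .\label{e:pos}
\end{align}

\emph{The Floquet problem.} The linearization of (\ref{e:sc}) differs from $-\lambda(1+\Delta)^2$ by an operator of size $O(\alpha)$ from $H^4$ to $L^2$. This holds uniformly in $\mathbf p$, because the right side of (\ref{e:psi}) consists of second derivatives of $\nabla F\otimes\nabla F$. For the same reason a component of $\Psi$ with wavevector $O(\alpha)$ has a negligible gradient.

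For an eigenvalue $\alpha^2\sigma$ with bounded $\sigma$, the Fourier modes that stay away from the unit circle can thus be eliminated by a convergent Neumann series. What remains is a finite matrix. Divided by $\alpha^2$, it converges to the linearization of (\ref{e:amp}), with $\ell_j$ and $d_j$ evaluated at the wavevectors actually involved. By Hurwitz's theorem each eigenvalue of the limit matrix is a limit of eigenvalues $\sigma$. It therefore suffices to find one Floquet vector for which the limit matrix has an eigenvalue with positive real part.

Four unit vectors sum to zero only in opposite pairs. The cubic terms therefore act diagonally on perturbations in directions that are not excited. In particular, for all but finitely many $\vartheta$, a perturbation with unit wavevector in the direction $\vartheta$ decouples and has
\be
\sigma=1-\Gamma(\vartheta).\label{e:obl}
\ee
If no mode is excited this gives $\sigma=1$. From now on we assume $N>0$.

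\subsection{Closing of the stability balloon: proof of (a)}

Place the origin at a center of symmetry. The three amplitudes of the $n$-th excited triad then have a common real value $R_n$, and
\[
r+dR_n+(g_0+\gamma)R_n^2-3\bar g\sum_mR_m^2=0 .
\]
A common phase shift within the triad has the eigenvalue $-3dR_n$, so we must have $dR_n\ge0$. Perturbations of the $R_n$ are governed by the symmetric matrix
\[
\mathrm{diag}\big(dR_n+2(g_0+\gamma)R_n^2\big)-6\bar g\,(R_nR_m).
\]
This is a positive matrix minus one of rank one. It has a positive eigenvalue unless there is just one excited triad, whose amplitude we call $R$.

For a single triad, real perturbations of the three amplitudes with zero sum have
\be
\sigma=-2dR+\gamma R^2\pm3i\,(2c_5+3cc_4/\lambda)R^2 .\label{e:hopf}
\ee
Hence $R^2\le4d^2/\gamma^2$. On the other hand $\Gamma\equiv3\bar gR^2$, and (\ref{e:obl}) requires $3\bar gR^2\ge1$. Neither condition involves $\ell$. Together they give
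\[
1\le12\bar gd^2/\gamma^2=2\lambda K_0d^2\le K_0/K<1,
\]
a contradiction. This proves (a).

\subsection{Instability of all patterns: proof of (b)}

Now $d=0$, and every excited mode satisfies
\be
r=\Gamma(\vartheta_j)-g_0\rho_j-e_+\rho_{j+}-e_-\rho_{j-}.\label{e:st}
\ee
We distinguish three cases, according to the largest number of excited modes in a triad.

\emph{Some triad has three excited modes.} Sum (\ref{e:st}) over this triad. Using (\ref{e:sum}) and $e_++e_-=\gamma$,
\[
3r\ge(3\bar g-g_0-\gamma)N=(9a+13\gamma)N>3g_0N .
\]
Take $\mathbf p=0$ and perturb all excited amplitudes as $A_j(1+x_j)$ with real $x_j$. The matrix acting on the $x_j$ has diagonal entries $-2g_0\rho_j$, so its trace is $-2g_0N$. By (\ref{e:st}), $(1,\dots,1)$ is an eigenvector with eigenvalue $-2r$. The other eigenvalues sum to $2(r-g_0N)>0$, so one of them has positive real part.

\emph{Some triad has exactly two excited modes.} Label them $1$ and $2$, with $2$ rotated from $1$ by $+120^\circ$. For $j=1$ or $2$ take $\mathbf p=\alpha\xi\,\mathbf e_z\times\q_j$, with $\xi$ large but independent of $\alpha$. The two modes $\pm\q_j+\mathbf p$ keep the detuning $\ell$. By (\ref{e:st}) their $2\times2$ block has the eigenvalues $0$ and $-2g_0\rho_j$.

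The detunings of all other critical modes grow linearly in $\xi$. Their damping is of order $\xi^2$, while all couplings are at most of order $\xi$. When these modes are eliminated, the only terms that survive as $\xi\to\infty$ are two quadratic couplings through a single damped mode. Through the mode $j\mp$, (\ref{e:dj}) gives
\[
\frac{(c/2\mp\chi)\ell_{j\mp}\cdot(-c\,\ell_{j\mp})}{\lambda\ell_{j\mp}^2}\,\rho_{j\pm}=-e_\pm\rho_{j\pm}.
\]
These terms are added to both diagonal entries of the block. Thus one eigenvalue tends to $-e_+\rho_2$ for $j=1$, and to $-e_-\rho_1$ for $j=2$. By (\ref{e:crit}), $e_+e_-=c^2(c^2/4-\chi^2)/\lambda^2<0$. One of the two limits is therefore positive, and the pattern has a zigzag instability at some finite $\xi$.

\emph{No triad has more than one excited mode.} This case includes squares. Put $S(\vartheta)=\Gamma(\vartheta)-r$, so that $S(\vartheta_j)=g_0\rho_j$ for the excited modes. Let $1$ be a mode of largest intensity and let $2,3$ be its unexcited partners at $\pm120^\circ$. By (\ref{e:pos}),
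\[
N(\bar gN-r)\le\sum_j\rho_jS(\vartheta_j)\le g_0\rho_1N .
\]
With (\ref{e:sum}) this bounds the damping of the partners, however many modes are excited:
\be
S(\vartheta_2)+S(\vartheta_3)=3(\bar gN-r)-g_0\rho_1\le2g_0\rho_1 .\label{e:damp}
\ee
Choose the Floquet vector so that $\q_1+\q_2+\q_3=0$ with $\ell_2=\ell+\xi$ and $\ell_3=\ell-\xi$. The pair $(A_2,A_3^*)$ decouples from all other perturbations and has the matrix
\[
\begin{pmatrix}-D_2&-(\chi+\frac32c)\,\xi A_1^*\\[2pt] -(\chi-\frac32c)\,\xi A_1&-D_3\end{pmatrix},
\]
where
\[
D_{2,3}=\lambda(\xi^2\pm2\ell\xi)+S(\vartheta_{2,3})-e_\mp\rho_1 .
\]
By (\ref{e:crit}) the product of the off-diagonal entries is positive for $\xi\neq0$. The larger eigenvalue is then real and is at least the square root of this product minus $(D_2+D_3)/2$. Using (\ref{e:damp}),
\[
\sigma\ge|\xi|\sqrt{(\chi^2-\tfrac94c^2)\rho_1}-\lambda\xi^2-(g_0-\tfrac12\gamma)\rho_1 .
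\]
At the value of $\xi$ that maximizes the right side,
\be
\sigma\ge\frac{3c_4^2-48a\lambda-65c^2}{16\lambda}\,\rho_1>0 .\label{e:triad}
\ee
This completes the proof of the theorem.

The last instability has a simple origin. The term $J(F,\Delta F)$ conserves both $\overline{F^2}$ and $\overline{|\nabla F|^2}$. As in two-dimensional ideal flow \cite{Fj53}, it lets the mode of intermediate wavenumber in a triad decay into the other two. The gain is linear in the detuning and the loss is quadratic, so the net growth rate is of the same order as the cubic couplings. The gain vanishes for modes of equal wavenumber, and the partners are absent from the basic square lattice. There is thus no conflict with the preference for squares over rolls found in \cite{Co98}.

\subsection{Pure Marangoni convection}

For $\Ra_c=0$, (\ref{e:coef}) gives
\[
\delta=\frac12\Big(1-\frac{\Pra_*(\Omega)}\Pra\Big),\qquad \Pra_*(\Omega)=\av{h_1'|\phi|^2}-2\re\av{\phi_1I}.
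\]
By (\ref{e:small}), $\Pra_*(0)=1/5$, and there $c=11/10$ and $K_0<31.3$. By continuity the points $\Pra=\Pra_*(\Omega)$ are degenerate for small $\Omega$. Near them part (a) leaves no stable hexagons in the range
\be
8\,(1-\Pra_*/\Pra)^2<\hat\mu<\hat\mu_0 .
\ee
In this regime the closing does not require a minimal rotation rate. Rotation changes its character, since by (\ref{e:small}) the frequency in (\ref{e:hopf}) is nonzero for small $\Omega\ne0$. The instability (\ref{e:hopf}) is then the transition to oscillating hexagons of \cite{Sw84,So85}. At the band center, $\ell=0$, it occurs to leading order at $\hat\mu=(18a\lambda+25c^2)\delta^2/c^4$, which is more than two thirds of the bound $K_0\delta^2$.

\subsection{Buoyancy-dominated convection}

\noindent{\bf Proposition.} {\it Let $M_c=0$ and $\Pra=\infty$. The first positive zero $\Omega_B$ of $\lambda$ lies between $4$ and $5$. Every point with $3\le\Omega<\Omega_B$ is degenerate and satisfies (\ref{e:crit}).}
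\medskip

\noindent\emph{Proof.} Let $\tau\le100$, and let $\|\cdot\|$ now be the norm of $L^2(0,1)$. We have $h_1=h/\Ra_c$ and $B_1[f]=\av{hf}$. Hence $c_2=c_3=c=\av{zh}-\frac12$ and
\be
\lambda=\frac{2\|h'\|^2-\tau\|H\|^2}{\Ra_c}-\|G'\|^2,\qquad \Ra_c=\|h''\|^2+\tau\|h\|^2 .\label{e:lamB}
\ee
At $\tau=0$ the profile is $h_0=\frac{20}3z^2(1-z)(3-2z)$. With the corresponding $H_0$ and $G_0$,
\begin{gather*}
\|h_0\|^2=\tfrac{760}{567},\quad\|h_0'\|^2=\tfrac{320}{21},\quad\|h_0''\|^2=320,\quad\|H_0\|^2=\tfrac{76}{231},\\
\|G_0'\|^2=\tfrac8{693},\quad\av{zh_0}=\tfrac59,\quad\av{zH_0}=\tfrac{41}{126},\quad\av{z^2H_0}=\tfrac{16}{63}.
\end{gather*}
The profile $h$ minimizes $\|h''\|^2+\tau\|h\|^2$ subject to $h(0)=h'(0)=h(1)=0$ and $\av h=1$. Comparison with $h_0$ gives
\[
a\le\|h_0\|^2<1.341,\qquad 320+\tau\le\Ra_c\le320+1.341\tau .
\]

The difference $\eta=h-h_0$ has zero mean and vanishes at both ends. Wirtinger's inequalities and $\|\eta'\|^2\le\|\eta\|\,\|\eta''\|$ give
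\be
4\pi^3\Big\|\int_0^z\eta\,dz\Big\|\le4\pi^2\|\eta\|\le2\pi\|\eta'\|\le\|\eta''\| .\label{e:wirt}
\ee
From (\ref{e:h}), $\|\eta''\|^2+\tau\|\eta\|^2=-\tau\av{(h_0-1)\eta}\le0.584\,\tau\|\eta\|$. Therefore
\[
\|\eta'\|\le\tau/420,\qquad\|\eta\|\le\tau/2600,\qquad\|H-H_0\|\le\tau/8300 .
\]
It follows that
\begin{gather*}
0.044<c<0.067,\qquad\|h'\|<4.15,\qquad0.561<\|H\|<0.586,\\
0.095<\|G'\|<0.120,\qquad\|G\|\le\|G'\|/\pi<0.039 .
\end{gather*}
For $\tau\le64$ the bounds on $\eta$ and (\ref{e:lamB}) give
\[
\lambda\ge\frac{2(3.75)^2-64(0.582)^2}{406}-(0.116)^2>0 .
\]
In the other direction,
\[
\lambda\le\frac{2(3.904+\tau/420)^2-0.314\,\tau}{320+\tau}-0.009 .
\]
The right side decreases in $\tau$. It is below $0.049$ at $\tau=36$ and negative at $\tau=100$. Thus $4<\Omega_B<5$, and $0<\lambda<0.049$ for $3\le\Omega<\Omega_B$.

It remains to bound $c_4$. By (\ref{e:coef}),
\begin{gather*}
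-\frac{c_4}{2\Omega}=\av{(z-\tfrac12z^2)H}-\av{HG}+L[h_2],\\
L[f]=-\Ra_c\av{fG}-2\av{f'h'}+\tau\Big\langle H\int_0^zf\,dz\Big\rangle .
\end{gather*}
The first term is at least $\frac{25}{126}-\sqrt{2/15}\,\|H-H_0\|>0.194$. The second is positive, because
\[
\av{HG}=\av{G'G}+\tfrac12\av{z(1-z)G'}\le0.0047-\frac1{168}+\frac{\|H-H_0\|}{\sqrt{120}}<0 .
\]
For the third, note that $\Ra_c\av{h_2}=\av{(z-1)h}=c-\frac12$ and that $L[h]=-\Ra_c\lambda$. Writing $h_2=\av{h_2}h+\tilde\eta$ we get $L[h_2]=(\frac12-c)\lambda+L[\tilde\eta]$.

The function $\tilde\eta$ has zero mean, obeys the same boundary conditions as $h_2$, and solves $\tilde\eta''''+\tau\tilde\eta=z+\text{const}$. Hence $\|\tilde\eta''\|^2\le\|\tilde\eta\|/\sqrt{12}$, and (\ref{e:wirt}) applies to it. This gives
\[
|L[\tilde\eta]|\le455\,(0.000186)(0.039)+2\,(0.00117)(4.15)+100\,(0.586)(0.00006)<0.017 .
\]
Altogether $|c_4|\ge2\Omega\,(0.177+0.43\lambda)$. For $3\le\Omega<\Omega_B$, where $\lambda<0.049$,
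\[
3c_4^2\ge3.38+16\lambda>0.3+65\lambda>65c^2+48a\lambda ,
\]
which proves the proposition.
\medskip

Part (b) of the theorem therefore applies for every $3\le\Omega<\Omega_B$, provided $M_c$ and $\Pra^{-1}$ are small enough. Since $\delta=O(|M_c|+\Pra^{-1})$, the lower end of the range (\ref{e:window}) approaches onset quadratically in these two parameters.

\section{Conclusion}

We have extended the long-wave equation of \cite{MRS} to finite Prandtl numbers and to combined thermocapillary and buoyant driving. In the larger parameter space the resonant quadratic coefficient can be made small. An energy identity then confines every steady periodic solution to the weakly nonlinear regime, where the closing of the stability balloon can be proved, with the explicit bound (\ref{e:K0}).

The main result is that rotation can destabilize all other planforms as well. Under the condition (\ref{e:crit}), a pattern with a complete triad has an amplitude instability, and one with two modes of a triad has a zigzag instability. Every other pattern has the detuned triad instability (\ref{e:triad}). The condition holds in a buoyancy-dominated layer of large Prandtl number from $\Omega=3$ up to the point at which $\lambda$ vanishes.

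The results have definite limits. They do not cover the parameters computed in \cite{MRS}, where $\delta=1/2$ and the closing of the balloon remains a numerical finding. We have not determined which hexagons are stable below the range (\ref{e:window}). The constant $\hat\mu_0$, the parameter neighborhood and, in part (b), $K$ are not explicit and may depend on the lattice. Since $c$ is small in the buoyancy-dominated case, $K_0$ is large there, and $\delta$ must be very small for the theorem to apply. Finally, instability of the steady periodic states does not by itself prove chaos. Whether the dynamics that replace them are oscillatory or spatio-temporally chaotic is a question for simulations of (\ref{e:lw}) and for experiments.

\begin{thebibliography}{99}
\bibitem{KuLo69} G. K\"uppers and D. Lortz, J. Fluid Mech. 35 (1969) 609.
\bibitem{BuHe80} F. H. Busse and K. E. Heikes, Science 208 (1980) 173.
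\bibitem{Sw84} J. W. Swift, Contemp. Math. 28 (1984) 435.
\bibitem{So85} A. M. Soward, Physica D 14 (1985) 227.
\bibitem{EcRi00} B. Echebarria and H. Riecke, Physica D 139 (2000) 97; arXiv:patt-sol/9906008.
\bibitem{SaRi00} F. Sain and H. Riecke, Physica D 144 (2000) 124; arXiv:patt-sol/9810006.
\bibitem{MaRi06} S. Madruga, H. Riecke and W. Pesch, Phys. Rev. Lett. 96 (2006) 074501.
\bibitem{ChPr80} C. J. Chapman and M. R. E. Proctor, J. Fluid Mech. 101 (1980) 759.
\bibitem{Si82} G. I. Sivashinsky, Physica D 4 (1982) 227.
\bibitem{Kn90} E. Knobloch, Physica D 41 (1990) 450.
\bibitem{ShSi91} L. Shtilman and G. Sivashinsky, Physica D 52 (1991) 477.
\bibitem{MRS} A. M. Mancho, H. Riecke and F. Sain, Instabilities and spatio-temporal chaos of long-wave hexagon patterns in rotating Marangoni convection, arXiv:nlin/0203054 (2002).
\bibitem{Co98} S. M. Cox, SIAM J. Appl. Math. 58 (1998) 1338.
\bibitem{SkSi98} A. C. Skeldon and M. Silber, Physica D 122 (1998) 117; arXiv:patt-sol/9712006.
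\bibitem{IhGo84} E. Ihrig and M. Golubitsky, Physica D 13 (1984) 1.
\bibitem{CoMa00} S. M. Cox and P. C. Matthews, J. Fluid Mech. 403 (2000) 153.
\bibitem{TrVe96} M. I. Tribelsky and M. G. Velarde, Phys. Rev. E 54 (1996) 4973.
\bibitem{KVK26} N. V. Konev, F. A. Vyazanitsyn and I. A. Knyazev, Existence and spectral instability of steady rolls in the Nikolaevskiy equation: a computer-assisted study, arXiv:2610.39611 (2026).
\bibitem{KNP95} E. A. Kuznetsov, A. A. Nepomnyashchy and L. M. Pismen, Phys. Lett. A 205 (1995) 261.
\bibitem{Fj53} R. Fj{\o}rtoft, Tellus 5 (1953) 225.
\end{thebibliography}

\end{document}
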